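\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj}{Shchepin's Conjecture}
\newtheorem*{secthm}{Section Theorem}
\newtheorem*{mainthm}{Theorem 4.4}
\newtheorem*{liftthm}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wV}{\widetilde V}
\newcommand{\wP}{\widetilde P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[Serre fibrations with 3-manifold fibers]
{Serre fibrations with 3-manifold fibers need not be locally trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

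\begin{abstract}
Shchepin conjectured that a Serre fibration over a locally arcwise connected
metric base is locally trivial if its fibers are copies of one compact manifold
of dimension at most four. Brodsky, Chigogidze and Shchepin proved that in
dimension three, over a compact ANR, a point can be marked locally in the
fibers. We disprove the conjecture in that same setting. For every compact
3-manifold $M$ there is a topologically regular Hurewicz fibration over the
Hilbert cube, with all fibers homeomorphic to $M$, in which no 3-ball can be
marked continuously over any non-empty open set.
\end{abstract}

\maketitle

\section{Introduction}

Whitney's work of 1933 \cite{W} shows that the arcs of a regular family can be
parametrized all at once. The following conjecture asks for the same in higher
dimensions (see \cite{BCS,BCS3}).

\begin{conj}
Let $M$ be a compact manifold with $\dim M\le4$. If all fibers of a Serre
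fibration over a locally arcwise connected metric space are homeomorphic to
$M$, then the fibration is locally trivial.
\end{conj}

Over finite-dimensional bases the conjecture is known for surfaces \cite{HD}
and, now that the Poincar\'e Conjecture is a theorem, for 3-manifolds \cite{H}.
More generally, a topologically regular mapping of compacta with manifold
fibers and finite-dimensional base is locally trivial. This follows from
\cite{DH} and the local contractibility of homeomorphism groups \cite{EK}; see
\cite[\S6]{Dr}. For infinite-dimensional bases, the strongest earlier result
with 3-manifold fibers that we know is due to Brodsky, Chigogidze and Shchepin.
It is Theorem~5.3 of \cite{BCS}, published in terms of Serre fibrations in
\cite{BCS3}.

\begin{secthm}
Suppose that $p\colon E\to B$ is a topologically regular mapping of compacta,
that $B$ is an ANR, and that the fibers are 3-manifolds. Then every section
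defined on a closed subset of $B$ extends to a neighborhood of that subset.
\end{secthm}

We determine whether the conclusion of this theorem can be raised to homotopy
lifting and to local triviality. For homotopy lifting the answer is yes, by a
short formal argument. (Over finite-dimensional bases Ferry \cite{F} proved
homotopy lifting for arbitrary compact ANR fibers.)

\begin{liftthm}
Under the hypotheses of the Section Theorem, $E$ is an ANR and $p$ is a
Hurewicz fibration. In particular, $p$ has a global section if and only if it
has a right homotopy inverse.
\end{liftthm}

Our main result is that for local triviality the answer is no, whatever the
fiber. One can mark a point, but one cannot mark a ball around it. We write $Q$
for the Hilbert cube and $D^n$ for the closed unit ball.

\begin{mainthm}
For every compact 3-manifold $M$ there are a compact ANR $E$ and a
topologically regular Hurewicz fibration $p\colon E\to Q$, with all fibers
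homeomorphic to $M$, which has the following property. If $U\subset Q$ is
non-empty and open, then no mapping $D^3\times U\to E$ embeds each
$D^3\times\{b\}$ in $p^{-1}(b)$. In particular, $p$ is not trivial over any
non-empty open set, and Shchepin's Conjecture is false in dimension~3.
\end{mainthm}

The fibers of $p$ are quotients of $M$ by a ramified form of Bing's
decomposition \cite{B1}. Each solid torus of the defining sequence contains two
parallel Bing doubles of its core, and we rotate one of them against the other
through an angle which is a coordinate of the base. Bing's argument shrinks
each of these decompositions. We prove that they cannot be shrunk continuously
in the angles.

The shrinking argument of Section~\ref{S:dec} is Bing's. Obstructing a single
shrinking by planar pieces of meridional disks also goes back to Bing
\cite{B2}; see \cite{Dav,KP}. The effect of rotating the clasps on one
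shrinking is studied in \cite{FS}. Cohomological obstructions to local
triviality over infinite products appear in Dixmier and Douady \cite{DD}, and
non-trivial fibrations with Hilbert cube fibers were constructed by Toru\'nczyk
and West \cite{TW}. The new ingredient is Lemma~\ref{L:key}, which produces
such an obstruction inside a 3-manifold.

We end the introduction with our conventions. Mappings are continuous, and a
compactum is a compact metric space. A surjection $p\colon E\to B$ of compacta
is \emph{topologically regular} (or completely regular) if, for each $b\in B$
and $\varepsilon>0$, every fiber over a point sufficiently near $b$ is the
image of $p^{-1}(b)$ under a homeomorphism moving points less than
$\varepsilon$. A \emph{near-homeomorphism} is a uniform limit of
homeomorphisms. Manifolds may have boundary. For the Section Theorem this adds
nothing, since one can double the fibers and then fold the double.

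We put $S^1=\R/\Z$, $V=S^1\times D^2$ and $\wV=\R\times D^2\subset\R^3$, and
$\pr\colon V\to S^1$ is the projection. The formula $r_t(s,z)=(s+t,z)$ defines
rotations of $V$ and translations of $\wV$; the translation $\sigma=r_1$
generates the deck group. A loop in a solid torus is \emph{essential} if it is
not null-homotopic in that solid torus.

\section{Families of toroidal decompositions}\label{S:dec}

Consider the following ellipses in $\wV$, where $\tau\in\R/2\pi\Z$:
\begin{align*}
c_1(\tau)&=\bigl(\tfrac14+\tfrac38\cos\tau,\ \tfrac12+\tfrac1{10}\sin\tau,\ 0\bigr),\\
c_2(\tau)&=\bigl(\tfrac34+\tfrac38\cos\tau,\ \tfrac12,\ \tfrac1{10}\sin\tau\bigr).
\end{align*}
Their translates by powers of $\sigma$ are pairwise disjoint, and $c_2$ has
linking number $\pm1$ with each of $c_1$ and $\sigma c_1$. Let $c_3,c_4$ be the
translates of $c_1,c_2$ by the vector $(0,-1,0)$. Let $D_\pm\subset D^2$ be the
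closed disks of radius $\frac14$ about $(\pm\frac12,0)$.

Choose smooth embeddings $\widetilde\jmath_i\colon V\to\wV$, $1\le i\le4$, onto
thin tubular neighborhoods of the curves $c_i$, such that
$\widetilde\jmath_i|S^1\times\{0\}$ parametrizes $c_i$. If they are thin enough,
they project to embeddings $j_i\colon V\to V$ with disjoint images, lying in
$S^1\times D_+$ for $i=1,2$ and in $S^1\times D_-$ for $i=3,4$. We call
$\{1,2\}$ and $\{3,4\}$ the two \emph{pairs}. For $t\in S^1$ put
\[
j_1^t=j_1,\qquad j_2^t=j_2,\qquad j_3^t=r_tj_3,\qquad j_4^t=r_tj_4 .
\]
For each $t$ these four embeddings have disjoint images, contained in
$\{|z|\le\frac34\}$. They have the following linking property.

\begin{itemize}
\item[(L)] Let $\{i,i'\}$ be a pair, and let $\gamma$, $\gamma'$ be essential
loops of the solid tori $j_i^t(V)$, $j_{i'}^t(V)$. The lifts of $\gamma$ and
$\gamma'$ to $\wV$ are loops. They can be listed alternately in a
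\emph{chain} $(\gamma_m)_{m\in\Z}$ such that $\gamma_{m+2}=\sigma\gamma_m$ and
consecutive terms have non-zero linking number.
\end{itemize}
Indeed, up to sign this linking number is the product of the degrees of
$\gamma$ and $\gamma'$ in their solid tori.

\begin{defin}
Let $W$ be the set of finite words in the letters $1,2,3,4$, including the
empty word, and let $\Theta=(S^1)^W$. For $\theta=(\theta_w)\in\Theta$ define
smooth embeddings $e_w^\theta\colon V\to V$ by
\[
e^\theta_\emptyset=\id,\qquad e^\theta_{wi}=e^\theta_w\circ j_i^{\theta_w},
\]
and put $V_w^\theta=e_w^\theta(V)$. Write $x\sim_\theta x'$ if $x=x'$, or if
for every $n$ the points $x,x'$ lie in one torus $V_w^\theta$ with $|w|=n$.
\end{defin}

The tori $V_w^\theta$ with $|w|=n$ are disjoint, so $\sim_\theta$ is an
equivalence relation. The embedding $e_w^\theta$ depends continuously on
$\theta$. Hence the sets
\[
R_n=\{(\theta,x,x') \mid x,x'\in V_w^\theta\text{ for some $w$ with }|w|=n\}
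\]
are compact and decrease with $n$. In particular, the set of all triples
$(\theta,x,x')$ with $x\sim_\theta x'$ is closed.

\begin{lem}\label{L:small}
Let $Z\subset\Theta$ be closed. Let $f_\theta$, $\theta\in Z$, be a continuous
family of mappings of $V$ to a metric space, each constant on the classes of
$\sim_\theta$. Then $\diam f_\theta(V_w^\theta)\to0$ as $|w|\to\infty$,
uniformly in $\theta\in Z$.
\end{lem}

\begin{proof}
Over $Z$, the continuous function $\dist(f_\theta(x),f_\theta(x'))$ vanishes on
$\bigcap_nR_n$. By compactness its maximum on $R_n$ tends to zero.
\end{proof}

The next two statements are Bing's shrinking \cite{B1}, adapted to our tori.

\begin{lem}\label{L:pair}
Let $e\colon V\to X$ be a mapping to a metric space, let $A,A'\subset X$ be
disjoint closed sets, and let $\theta\in\Theta$. There is a homeomorphism $h$
of $V$, fixed on $\partial V$, such that for all sufficiently long words $w$
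the set $eh(V_w^\theta)$ misses $A$ or $A'$.
\end{lem}

\begin{proof}
Say that a loop in $X$ has \emph{order} $0$ if it misses $A$ or $A'$. For
$k\ge1$, say that it has \emph{order} $k$ if its domain can be cut into $2k$
consecutive closed arcs whose images miss $A$ and $A'$ alternately. Every loop
has some order, and having a given order is an open condition. We use induction
on an order $k$ of the loop $c=e|S^1\times\{0\}$.

Put $t=\theta_\emptyset$. A homeomorphism of the form
$(s,z)\mapsto(s-t\lambda(z),z)$, fixed on $\partial V$, turns each $j_i^t$ into
$j_i$. Given an orientation preserving homeomorphism $\alpha$ of $S^1$ and
$0<\kappa<1$, follow it by a homeomorphism fixed on $\partial V$ which equals
$(\alpha(s),\kappa z)$ for $|z|\le\frac34$. Call the composition $h_0$. If
$k=0$, take $h=h_0$ with $\kappa$ small.

Let $k\ge1$. Choose two cut points which divide the $2k$ arcs into two runs of
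$k$ arcs. These points have disjoint closed neighborhoods $J,J'$, which are
short arcs mapped by $c$ outside $A\cup A'$. Choose $\alpha$ taking
$[-\frac18,\frac18]$ onto $J$ and $[\frac38,\frac58]$ onto $J'$.

The first coordinate $s_i$ of $c_i$ runs once forth and back along
$[-\frac18,\frac58]$ or along $[\frac38,\frac98]$. So $\alpha s_i$ runs forth
and back along $k$ consecutive arcs, the extreme ones being lengthened inside
$J\cup J'$. Each extreme arc is traversed twice in succession, and therefore
$c\alpha s_i$ has order $k-1$. For small $\kappa$ the same holds for the nearby
loop $eh_0j_i^t|S^1\times\{0\}$.

Apply the inductive hypothesis to $eh_0j_i^t$ and to the parameter
$(\theta_{iw})_{w\in W}$, obtaining homeomorphisms $h_i$. Let $h'$ equal
$j_i^th_i(j_i^t)^{-1}$ on $j_i^t(V)$ and the identity elsewhere. Then $h=h_0h'$
is as required.
\end{proof}

\begin{thm}\label{T:shrink}
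Let $X$ be $V$ itself or a compact 3-manifold containing $V$. For every
$\theta\in\Theta$ the quotient mapping $q\colon X\to X/{\sim_\theta}$ is a
near-homeomorphism.
\end{thm}

\begin{proof}
The relation is closed, so the quotient is a compactum. By Bing's shrinking
criterion \cite[\S5]{Dav}, it suffices to find for every $\varepsilon>0$ a
homeomorphism $g$ of $X$ such that $qg$ is $\varepsilon$-close to $q$ and
$\diam g(q^{-1}(y))<\varepsilon$ for all $y$.

By Lemma~\ref{L:small}, choose $n_0\ge1$ with $\diam q(V_w^\theta)<\varepsilon$
whenever $|w|=n_0$. Choose finitely many pairs of disjoint closed subsets of
$X$ such that each compact set of diameter at least $\varepsilon$ meets both
members of one of them. We treat these pairs of sets one at a time, starting
with $g=\id$ and $n=n_0$.

For the next pair of sets, apply Lemma~\ref{L:pair} to each mapping
$ge_w^\theta$ with $|w|=n$ and to the parameter $(\theta_{wv})_{v\in W}$,
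obtaining $h_w$. On $V_w^\theta$ replace $g$ by
$ge_w^\theta h_w(e_w^\theta)^{-1}$. Then increase $n$ until no $g(V_w^\theta)$
with $|w|=n$ meets both sets. Later steps preserve this property. The final $g$
preserves each torus $V_w^\theta$ with $|w|=n_0$ and is the identity outside
these tori, so it satisfies the criterion.
\end{proof}

\section{Simultaneous shrinking}\label{S:sim}

We now show that the shrinkings of Theorem~\ref{T:shrink} cannot depend
continuously on $\theta$. The size of a solid torus will be measured by a real
function on it. A \emph{surface} in $V$ means a compact, smooth, properly
embedded surface, possibly empty or disconnected. It is \emph{planar} if its
components embed in $\R^2$.

\begin{defin}
Let $u\colon V\to\R$ be a function and let $a<c$. An
\emph{$(a,c)$-partition} for $u$ is a planar surface $P\subset\{a<u<c\}$ such
that no component of $V\setminus P$ meets both $\{u\le a\}$ and $\{u\ge c\}$.
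The function $u$ is \emph{planar} if it has an $(a,c)$-partition for all $a<c$.
\end{defin}

\begin{lem}\label{L:planar}
If $f\colon V\to V$ is a near-homeomorphism and $e\colon V\to V$ is a smooth
embedding, then $u=2\cos(2\pi\pr fe)$ is planar.
\end{lem}

\begin{proof}
A homeomorphism of $V$ extends to $S^1\times\R^2$, and homeomorphisms of smooth
3-manifolds can be approximated by diffeomorphisms \cite{Mo,Mu}. So, given
$a<c$, there is a diffeomorphism $g$ of $S^1\times\R^2$ such that
$v=2\cos(2\pi\pr ge)$ differs from $u$ by less than $(c-a)/3$. In the middle
third of $[a,c]$ choose a regular value $t\ne\pm2$ of both $v$ and
$v|\partial V$. The mapping $ge$ embeds $v^{-1}(t)$ in a union of two disjoint
planes. Hence $v^{-1}(t)$ is an $(a,c)$-partition for $u$.
\end{proof}

The preimage in $\wV$ of a surface $P$ is denoted by $\wP$, and its components
are called \emph{sheets}.

\begin{lem}\label{L:sheets}
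Let $P\subset V$ be a planar surface containing no essential loop.
\begin{itemize}
\item[(a)] The sheets are compact. Any two components of $\wV\setminus\wP$ are
separated by a single sheet.
\item[(b)] No sheet separates two loops of $\Int\wV$ which miss it and have
non-zero linking number.
\item[(c)] If $V\setminus P$ contains no essential loop either, then some sheet
separates the two ends of $\wV$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each component of $P$ lifts homeomorphically. Since $\wV$ is simply
connected, each sheet separates it into two parts. So the graph whose vertices
are the components of $\wV\setminus\wP$ and whose edges are the sheets is a
tree.

(b) The sheet and the loops lie in a ball $[-R,R]\times D^2\subset S^3$, away
from its two end disks. Cap off the boundary circles of the sheet by disjoint
disks in the complementary ball. As the sheet is planar, the result is a
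2-sphere. If the sheet separates the loops, then an arc joining them in the
first ball crosses this sphere an odd number of times. So the sphere separates
the loops, and their linking number is zero.

(c) Cutting $V$ along $P$ gives finitely many compact connected pieces, and
each of them lifts to $\wV$. So the components of $\wV\setminus\wP$ have
uniformly bounded diameters. Take the union of the closures of those which meet
$(-\infty,0]\times D^2$. This set contains one end of $\wV$ and misses the
other, and its frontier consists of finitely many sheets. A generic line
$\R\times\{z\}$ crosses the frontier an odd number of times, so it crosses one
sheet an odd number of times. That sheet separates the ends.
\end{proof}

\begin{defin}
A function $u\colon V\to\R$ is \emph{low} if $\{u<1\}$ contains an essential
loop, \emph{high} if $\{u>-1\}$ contains an essential loop, and \emph{wide} if
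it is neither low nor high.
\end{defin}

Being low and being high are open conditions on $u$. A wide function satisfies
$\max u\ge1$ and $\min u\le-1$.

\begin{lem}\label{L:both}
Let $u$ be planar, let $t\in S^1$, and let $\{i,i'\}$ be a pair. If $uj_i^t$
and $uj_{i'}^t$ are both low, then $u$ is low. If they are both high, then $u$
is high.
\end{lem}

\begin{proof}
It is enough to prove the first statement, since $u$ can be replaced by $-u$.
The two solid tori have essential loops lying in $\{u\le a\}$ for some $a<1$.
Let $(\gamma_m)$ be their chain, and let $P$ be an $(a,1)$-partition for $u$.
If $P$ contains an essential loop of $V$, then $u$ is low.

Otherwise, by (L) and Lemma~\ref{L:sheets}(a),(b), all $\gamma_m$ lie in one
component of $\wV\setminus\wP$. Its projection meets $\{u\le a\}$ and so lies
in $\{u<1\}$. A path in this component from $x\in\gamma_0$ to
$\sigma x\in\gamma_2$ projects to an essential loop in $\{u<1\}$.
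\end{proof}

\begin{lem}\label{L:one}
If $v$ is planar and not high, then all essential loops of $V$ contained in
$\{v<1\}$ lie in one component of $\{v<1\}$.
\end{lem}

\begin{proof}
Two such loops lie in $\{v\le a\}$ for some $a\in(-1,1)$. An $(a,1)$-partition
$P$ for $v$ lies in $\{v>-1\}$, so it contains no essential loop. Repeated
periodically, the two loops lift to lines which miss $\wP$ and run to both ends
of $\wV$. No compact sheet separates such lines. By Lemma~\ref{L:sheets}(a) the
loops lie in one component of $V\setminus P$, and this component is contained
in $\{v<1\}$.
\end{proof}

The next lemma is the reason for using two pairs. When a wide torus contains
four tori none of which is wide, the angle between the two pairs has a
preferred real value.

\begin{lem}\label{L:key}
Let $u_y\colon V\to\R$ and $t(y)\in S^1$ depend continuously on a point $y$ of
a space $Y$. Suppose that, for every $y$, the function $u_y$ is planar and
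wide, while the four functions $u_yj_i^{t(y)}$ are planar and not wide. Then
$t\colon Y\to S^1$ lifts to a mapping $Y\to\R$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:both}, at most one function of each pair is low and at most one
is high. Since neither is wide, one of them is low and not high, and the other
is high and not low. Both conditions are open, so $Y$ splits into disjoint open
sets on which the low indices $i\in\{1,2\}$ and $k\in\{3,4\}$ are constant. We
may assume that they are constant on $Y$.

Let $G_y\subset\wV$ be the preimage of the open set $\{u_y<1\}$. Call a lift
$\tau\in\R$ of $t(y)$ \emph{matched} if some component of $G_y$ contains both
an essential loop of the solid torus $\widetilde\jmath_i(V)$ and an essential
loop of the solid torus $r_\tau\widetilde\jmath_k(V)$. We show that there is
exactly one matched lift and that it is continuous in $y$.

\emph{Uniqueness.} By Lemma~\ref{L:one}, the essential loops of
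$\widetilde\jmath_i(V)$ contained in $G_y$ lie in a single component $\Omega$
of $G_y$. Likewise those of $r_\tau\widetilde\jmath_k(V)$ lie in a single
component $\Omega_\tau$, and $\Omega_{\tau+m}=\sigma^m\Omega_\tau$ for
$m\in\Z$. If $\tau$ and $\tau+m$ are both matched, then
$\sigma^m\Omega=\Omega$. For $m\ne0$ this would give an essential loop of $V$
in $\{u_y<1\}$. Since $u_y$ is not low, $m=0$.

\emph{Existence.} Write $u=u_y$. Choose an essential loop in each of the four
solid tori: in $\{u<1\}$ for the two low indices, and in $\{u>-1\}$ for the two
high ones. The two high loops lie in $\{u\ge c\}$ for some $c\in(-1,1)$. Let
$P$ be a $(-1,c)$-partition for $u$. It misses the high loops and lies in
$\{u<1\}$. Each component of $V\setminus P$ lies in $\{u>-1\}$ or in $\{u<1\}$.
As $u$ is wide, neither $P$ nor $V\setminus P$ contains an essential loop of
$V$. By Lemma~\ref{L:sheets}, some compact sheet $P_0$ separates the ends of
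$\wV$.

Consider the chain $(\gamma_m)$ given by the loops of either pair. Its terms
with $m\ll0$ and with $m\gg0$ lie on opposite sides of $P_0$. If $P_0$ missed
the chain, it would separate two consecutive terms, contrary to
Lemma~\ref{L:sheets}(b). So $P_0$ meets the chain, necessarily in a lift of the
low loop. Thus one and the same sheet $P_0$ meets a lift of the low loop of the
first pair and a lift of the low loop of the second. The union of $P_0$ with
these two lifts is a connected subset of $G_y$. Translate it by a power of
$\sigma$ so that the first lift lies in $\widetilde\jmath_i(V)$. The second
then lies in $r_\tau\widetilde\jmath_k(V)$ for some lift $\tau$ of $t(y)$, and
this $\tau$ is matched.

\emph{Continuity.} Let $\tau$ be matched at $y$, as witnessed by two loops and
a path joining them in $G_y$. For $y'$ near $y$, let $\tau'$ be the lift of
$t(y')$ near $\tau$. Translate the second loop by $r_{\tau'-\tau}$ and extend
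the path by a segment of length $|\tau'-\tau|$. The loops and the path then lie
in $G_{y'}$, so $\tau'$ is the matched lift at $y'$.
\end{proof}

\begin{thm}\label{T:non}
There is no continuous family of near-homeomorphisms $f_\theta\colon V\to V$,
$\theta\in\Theta$, such that each $f_\theta$ is constant on the classes of
$\sim_\theta$.
\end{thm}

\begin{proof}
Suppose that there is one, and put
$u_w^\theta=2\cos(2\pi\pr f_\theta e_w^\theta)$. These functions are planar by
Lemma~\ref{L:planar}, they depend continuously on $\theta$, and
$u^\theta_{wi}=u^\theta_wj_i^{\theta_w}$.

The mapping $f_\theta$ is homotopic to a homeomorphism, so it takes essential
loops to essential loops. Hence $u^\theta_\emptyset$ takes both values $2$ and
$-2$ on each essential loop, and is wide. On the other hand, by
Lemma~\ref{L:small} there is $n\ge1$ such that no $u_w^\theta$ with $|w|=n$ is
wide.

Let $T\subset\Theta$ be the finite-dimensional torus defined by $\theta_w=0$
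for $|w|\ge n$, and let $N=\dim T$. For each of the $N$ words with $|w|<n$ put
\[
Y_w=\{\theta\in T\mid u_w^\theta\text{ is wide, and none of }
u^\theta_{w1},\dots,u^\theta_{w4}\text{ is wide}\}.
\]
These sets cover $T$: given $\theta$, take a longest word $w$ of length at most
$n$ for which $u_w^\theta$ is wide.

By Lemma~\ref{L:key}, the coordinate $\theta_w\colon T\to S^1$ lifts to $\R$
over $Y_w$. The set $Y_w$ is closed in some open subset of $T$, and the lift
extends to a real function on that subset by Tietze's theorem. On a smaller
open neighborhood $O_w$ of $Y_w$, this function reduced modulo $1$ is within
$\frac14$ of $\theta_w$. Hence $\theta_w|O_w$ is null-homotopic.

The class $\xi_w\in H^1(T;\Z)$ defined by $\theta_w$ therefore comes from
$H^1(T,O_w;\Z)$. The cup product of all the $\xi_w$ then comes from
$H^N(T,\bigcup_wO_w;\Z)=0$. But this product generates $H^N(T;\Z)\cong\Z$, a
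contradiction.
\end{proof}

\section{Fibrations with 3-manifold fibers}\label{S:fib}

We first derive homotopy lifting from the Section Theorem. Then we insert the
decompositions $\sim_\theta$ densely into the product $M\times Q$.
Theorem~\ref{T:shrink} will identify the fibers of the quotient, and
Theorem~\ref{T:non} will exclude continuous families of balls in them.

\begin{thm}\label{T:lift}
Under the hypotheses of the Section Theorem, $E$ is an ANR and $p$ is a
Hurewicz fibration. In particular, $p$ has a global section if and only if it
has a right homotopy inverse.
\end{thm}

\begin{proof}
Embed $E$ in $Q$. The mapping $p\times\id\colon E\times Q\to B\times Q$ again
satisfies the hypotheses of the Section Theorem. It has the section
$(p(x),x)\mapsto(x,x)$ over the closed set $\Gamma=\{(p(x),x)\mid x\in E\}$.
Extending this section to an open neighborhood $O$ of $\Gamma$ and taking the
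first coordinate, we obtain $\rho\colon O\to E$ with
\[
p\rho(b,x)=b,\qquad \rho(p(x),x)=x\quad\text{for }x\in E .
\]
So $E\cong\Gamma$ is a retract of $O$, and hence an ANR.

By compactness there is $\delta>0$ such that $(b,x)\in O$ whenever $x\in E$ and
$\dist(b,p(x))<\delta$. Let $h_t$ be a homotopy with values in an open set of
diameter less than $\delta$, and let $\widetilde h$ be a lift of $h_0$. Then
$\rho(h_t,\widetilde h)$ is a lift of $h_t$ starting at $\widetilde h$. Thus
$p$ is a Hurewicz fibration over each member of an open cover of $B$, and so
over $B$ by the uniformization theorem \cite{Hu}. For the last assertion, lift
a homotopy from $ps$ to $\id_B$.
\end{proof}

We need the following form of the isotopy extension theorem.

\begin{pro}\label{P:EK}
Let $C$ be a 3-manifold without boundary, $K\subset C$ a compact set, and $Z$ a
contractible compactum with a base point $z_0$. For any continuous family of
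embeddings $\varphi_z\colon C\to\R^3$, $z\in Z$, there is a continuous family
of homeomorphisms $H_z$ of $\R^3$ such that $H_z\varphi_z=\varphi_{z_0}$ on
$K$.
\end{pro}

\begin{proof}
By the deformation theorem of Edwards and Kirby \cite[Theorem~5.1]{EK}, the
embeddings of an open set of $\R^3$ which are near the inclusion agree, on a
given compact subset, with homeomorphisms of $\R^3$ that depend continuously on
the embedding. So each $z\in Z$ has a neighborhood $O$ and a continuous family
of homeomorphisms $G_y$, $y\in O$, with $\varphi_y=G_y\varphi_z$ on $K$.

Consider the space of pairs $(y,H)$, where $H$ is a homeomorphism of $\R^3$
with $H\varphi_y=\varphi_{z_0}$ on $K$. The formula $(y,H)\mapsto(y,HG_y)$
trivializes its projection to $Z$ over $O$. We get a locally trivial bundle
over a contractible compactum, with non-empty fiber over $z_0$. Such a bundle
has a section.
\end{proof}

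\begin{lem}\label{L:open}
Let $p\colon E\to B$ be a topologically regular mapping of compacta whose
fibers are 3-manifolds, and let $U\subset B$ be open. If a mapping
$g\colon D^3\times U\to E$ embeds each $D^3\times\{b\}$ in $p^{-1}(b)$, then
$g(\Int D^3\times U)$ is open in $E$.
\end{lem}

\begin{proof}
Write $g_b=g(\cdot,b)$. Let $x_k\to g_b(x)$, where $x\in\Int D^3$ and $b\in U$,
and put $b_k=p(x_k)$. Choose homeomorphisms
$h_k\colon p^{-1}(b_k)\to p^{-1}(b)$ whose displacements tend to zero. Then
$h_kg_{b_k}\to g_b$ uniformly.

Let $D\subset\Int D^3$ be a closed ball centered at $x$. By invariance of
domain, $g_b^{-1}h_kg_{b_k}$ is defined on $D$ for large $k$, and these
mappings converge to the inclusion. By Brouwer's theorem their images
eventually contain a fixed neighborhood of $x$. Since
$g_b^{-1}h_k(x_k)\to x$, we have $x_k\in g_{b_k}(D)$ for large $k$.
\end{proof}

\begin{thm}\label{T:main}
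For every compact 3-manifold $M$ there are a compact ANR $E$ and a
topologically regular Hurewicz fibration $p\colon E\to Q$, with all fibers
homeomorphic to $M$, which has the following property. If $U\subset Q$ is
non-empty and open, then no mapping $D^3\times U\to E$ embeds each
$D^3\times\{b\}$ in $p^{-1}(b)$. In particular, $p$ is not trivial over any
non-empty open set, and Shchepin's Conjecture is false in dimension~3.
\end{thm}

\begin{proof}
\emph{Construction.} Choose embeddings $a_m\colon S^1\times\R^2\to\Int M$ with
images $N_m$, and pairwise disjoint Hilbert cubes $Q_m\subset Q$,
$m=1,2,\dots$, such that
\begin{itemize}
\item $\diam(N_m\times Q_m)\to0$;
\item every non-empty open subset of $M\times Q$ contains some $N_m\times Q_m$.
\end{itemize}
To do this, run through a countable base of $M\times Q$, and take for $Q_m$ a
small subcube of a slice of $Q$ on which the first coordinate is constant,
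using a new constant for each $m$. In each $Q_m$ fix a proper closed subset
$\Theta_m$, identified with $\Theta$.

Let $E$ be the quotient of $M\times Q$ by the identifications
\[
(a_m(x),\theta)\sim(a_m(x'),\theta),
\qquad\theta\in\Theta_m,\quad x,x'\in V,\quad x\sim_\theta x' .
\]
For each $m$ they form a closed relation, and the diameters of the sets
$N_m\times Q_m$ tend to zero. So the whole equivalence relation is closed, and
$E$ is a compactum. Let $q\colon M\times Q\to E$ be the quotient mapping, let
$p\colon E\to Q$ be the induced projection, and put
$q_b=q(\cdot,b)\colon M\to p^{-1}(b)$.

\emph{Regularity.} If $b$ lies in no $\Theta_m$, then $q_b$ is a homeomorphism.
Otherwise $b$ lies in exactly one $\Theta_m$, and $q_b$ is a near-homeomorphism
by Theorem~\ref{T:shrink}. So all fibers are homeomorphic to $M$.

Given $\varepsilon>0$, choose for each $b$ a homeomorphism
$h_b\colon M\to p^{-1}(b)$ within $\varepsilon/3$ of $q_b$. If $b'$ is so close
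to $b$ that $q_{b'}$ is within $\varepsilon/3$ of $q_b$, then $h_{b'}h_b^{-1}$
moves points less than $\varepsilon$. Thus $p$ is topologically regular. By
Theorem~\ref{T:lift}, it is a Hurewicz fibration and $E$ is an ANR.

\emph{There is no family of balls.} Suppose that $g\colon D^3\times U\to E$
embeds each $D^3\times\{b\}$ in $p^{-1}(b)$, and write $g_b=g(\cdot,b)$. After
shrinking $U$ we may assume that $g$ has this property over the compact closure
of $U$, so that $g$ is an embedding. By Lemma~\ref{L:open}, the set
$q^{-1}(g(\Int D^3\times U))$ is open and non-empty. It therefore contains some
$N_m\times Q_m$, and we obtain a continuous family
\[
\varphi_b=g_b^{-1}q_ba_m\colon S^1\times\R^2\to\R^3,\qquad b\in Q_m .
\]

Each $\varphi_b$ is injective, hence an embedding, on the open neighborhood
$C=S^1\times\{|z|>\frac34\}$ of $\partial V$. Fix
$b_0\in Q_m\setminus\Theta_m$. Then $\varphi_{b_0}$ embeds all of
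$S^1\times\R^2$. Since $Q_m$ is contractible, Proposition~\ref{P:EK} gives a
continuous family of homeomorphisms $H_b$ of $\R^3$ with
$H_b\varphi_b=\varphi_{b_0}$ on $\partial V$.

Let $\theta\in\Theta_m$. The point-inverses of $H_\theta\varphi_\theta|V$ are
exactly the classes of $\sim_\theta$. By Theorem~\ref{T:shrink}, this mapping
is a uniform limit of homeomorphisms of $V$ onto its image $V^*$. So $V^*$ is a
solid torus. Each of these homeomorphisms takes $\partial V$ onto
$\partial V^*$, and passing to the limit gives
$\partial V^*=H_\theta\varphi_\theta(\partial V)=\varphi_{b_0}(\partial V)$. A
solid torus in $\R^3$ is the closure of the bounded complementary component of
its boundary. Hence $V^*=\varphi_{b_0}(V)$. The mappings
\[
f_\theta=\varphi_{b_0}^{-1}H_\theta\varphi_\theta|V\colon V\to V,
\qquad\theta\in\Theta_m,
\]
now form a continuous family of near-homeomorphisms, each constant on the
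classes of $\sim_\theta$. This contradicts Theorem~\ref{T:non}.

Finally, a trivialization of $p$ over $U$, restricted to a ball in $M$, would
give a mapping $g$ as above. The base $Q$ is locally arcwise connected, so $p$
contradicts Shchepin's Conjecture.
\end{proof}

\begin{rem}
By the finite-dimensional theorem recalled in the Introduction, $p$ is locally
trivial over every finite-dimensional compact subset of $Q$, and no
topologically regular example exists over a finite-dimensional compactum. The
same theorem, applied to pullbacks over cubes, shows directly that $p$ is a
Serre fibration. So the disproof of the conjecture does not depend on the
Section Theorem.
\end{rem}

\begin{rem}
The base $Q$ is contractible, so by Theorem~\ref{T:lift} our example has a
global section. We do not know whether the Section Theorem remains true when
the base is an arbitrary compactum instead of an ANR.
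\end{rem}

\end{document}
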